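\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Cay{\mathrm{Cay}}
\def\Z{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\eps{\varepsilon}
\newcommand{\ol}{\overline}
\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lemma}[defini]{Lemma}
\newtheorem{cor}[defini]{Corollary}
\newtheorem{thm}[defini]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[defini]{Example}

\begin{document}
\title{Regular cycle systems of dense Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study cycle decompositions of a Cayley graph that are invariant under the
underlying group, which may be any finite group of large order. We prove that,
once the density of the graph exceeds the threshold for a decomposition without
symmetry, the obvious necessary conditions suffice for a difference family with
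any prescribed cycle lengths. The density is best possible for cycles of odd
length, even in cyclic groups.
\end{abstract}

\section{Introduction}

This paper is about decomposing a Cayley graph into cycles without losing its
symmetry. Let $G$ be a group of order $v$, written multiplicatively. A
\emph{connection set} is a set $\Omega\subseteq G\setminus\{1\}$ closed under
inversion, and $\Cay[G:\Omega]$ is the graph on $G$ with edges $\{x,xg\}$,
$g\in\Omega$. A partition of its edges into cycles is \emph{$G$-regular} if it is
preserved by left multiplication, and \emph{cyclic} if moreover $G=\Z_v$. It is
an \emph{$\ell$-cycle system} if all its cycles have length $\ell$. When $N$ is a
subgroup of order $n$ and index $m$, the graph $\Cay[G:G\setminus N]$ is the
complete multipartite graph $K_m[n]$.

Such decompositions are built from base cycles. A collection of cycles
$(c_0,c_1,\ldots)$ in $\Cay[G:\Omega]$ is a \emph{difference family} if the
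elements $c_i^{-1}c_{i+1}$ and $c_{i+1}^{-1}c_i$, taken over all edges of all the
cycles, list each element of $\Omega$ exactly once. The translates of a difference
family form a $G$-regular decomposition in which all stabilizers are trivial, and
every such decomposition arises in this way.

The classical existence results concern cyclic groups and very special connection
sets. Peltesohn \cite{Pe} dealt with triangles in complete graphs, and cycles of
any length $\ell$ in $K_v$ with $v\equiv1\pmod{2\ell}$ are treated in
\cite{BGL,BDF}. Burgess, Merola and Traetta extended this to $K_m[n]$.

\begin{thm}[\cite{BMT}]\label{BMT}
Suppose that $m,\ell\ge3$ and $2\ell\mid(m-1)n$. Then $K_m[n]$ has a cyclic
$\ell$-cycle system unless $n\equiv2\pmod4$ and $m\equiv2,3\pmod4$, in which case
it has none.
\end{thm}

They close their paper by asking what changes when the group is not cyclic.

Much more is known if no symmetry is required. The complete graph can be
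decomposed into cycles of arbitrary lengths \cite{BHP}, and for a fixed length it
is enough that the graph be dense. Put
\[
\delta_\ell=\frac{\ell}{2\ell-2}\ \ (\ell\ge3\text{ odd}),\qquad
\delta_4=\frac23,\qquad \delta_\ell=\frac12\ \ (\ell\ge6\text{ even}).
\]

\begin{thm}[\cite{BKLO,DP,GH,HHW}]\label{threshold}
Fix $\ell\ge3$ and $\eps>0$. A graph of sufficiently large order $n$ has an
$\ell$-cycle system provided that its degrees are even and at least
$(\delta_\ell+\eps)n$, and its number of edges is divisible by $\ell$.
\end{thm}

The even case is due to Barber, K\"uhn, Lo and Osthus \cite{BKLO}. The case
$\ell=3$ is the asymptotic form of Nash-Williams' conjecture, proved by Delcourt
and Postle \cite{DP}. The other odd lengths were settled by Granet and Horsley
\cite{GH} and by Hou, Hu and Wang \cite{HHW}.

Our main result says that the same density gives a $G$-regular decomposition.
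It holds for every large group, every connection set and every list of lengths;
the lengths need not be bounded.

\begin{thm}\label{main}
For every $\eps>0$ there is $v_0$ with the following property. Let $G$ be a group
of order $v\ge v_0$, let $\ell_1,\ldots,\ell_t\ge3$, and let $\Omega$ be a
connection set with $|\Omega|\ge(\max_i\delta_{\ell_i}+\eps)v$. Then
$\Cay[G:\Omega]$ has a difference family whose cycles have lengths
$\ell_1,\ldots,\ell_t$ if and only if
\begin{enumerate}
\item $\Omega$ contains no involution;
\item $\ell_1+\cdots+\ell_t=|\Omega|/2$;
\item $|\Omega\setminus H|\equiv0\pmod4$ for every subgroup $H$ of index $2$.
\end{enumerate}
\end{thm}

For odd $\ell$ the constant $\delta_\ell$ cannot be lowered
(Example~\ref{sharp}). For complete multipartite graphs we obtain a version of
Theorem~\ref{BMT} over arbitrary groups. It contains an obstruction, (b), which
does not occur in cyclic groups. We write $G^2$ for the subgroup generated by the
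squares of $G$.

\begin{cor}\label{multi}
Let $G$ be a group of sufficiently large order, and let $N$ be a subgroup of order
$n$ and index $m\ge3$. Let $\ell\ge3$, with
$(\ell,m)\notin\{(3,3),(3,4),(4,3)\}$. Then $\Cay[G:G\setminus N]$ has a
$G$-regular $\ell$-cycle system with trivial stabilizers if and only if
$2\ell\mid(m-1)n$, every involution of $G$ lies in $N$, and neither of the
following holds:
\begin{itemize}
\item[(a)] $n\equiv2\pmod4$ and $m\equiv2,3\pmod4$;
\item[(b)] $n\equiv4\pmod8$, $m$ is even and $N\not\le G^2$.
\end{itemize}
\end{cor}

For odd lengths we can also allow arbitrary stabilizers. Here $\exp G$ is the
exponent of $G$.

\begin{thm}\label{odd}
For every $\eps>0$ there is $v_0$ with the following property. Let $G$ be a group
of order $v\ge v_0$, let $\ell$ be odd with $3\le\ell\le v/\log v$, and let
$\Omega$ be a connection set with $|\Omega|\ge(\delta_\ell+\eps)v$. Then
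$\Cay[G:\Omega]$ has a $G$-regular $\ell$-cycle system if and only if Conditions 1
and 3 of Theorem~\ref{main} hold, together with the following:
\begin{itemize}
\item[(i)] $\ell/\gcd(\ell,\exp G)$ divides $|\Omega|/2$;
\item[(ii)] if $\ell$ is a power of a prime $p$, and $r$ is the remainder of
$|\Omega|/2$ modulo $p$, then $\Omega$ has at least $2r$ elements of order $\ell$.
\end{itemize}
\end{thm}

We use absorption in place of explicit constructions. The closest work in method
is that of M\"uyesser and Pokrovskiy \cite{MP} on the Hall--Paige problem for
random subsets of a group, and its dense version by Lu, Wang and Zhang \cite{LWZ}.
These papers match three given sets into triples with product $1$. From \cite{MP}
we take the idea of correcting a product by a chain of logarithmic length. Our
switchers are relatives of the transformers of \cite{BKLO}, and we combine them
by Montgomery's distributive absorption \cite{Mo}.

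Section~\ref{basics} proves necessity, deduces Corollary~\ref{multi} and collects
our tools. Section~\ref{absorb} builds the absorber. Section~\ref{fill} treats
short cycles, long cycles and the reservoir of differences that links them to the
absorber. Theorem~\ref{main} is proved in Section~\ref{proof} and
Theorem~\ref{odd} in Section~\ref{oddsec}. Section~\ref{conclusion} lists the
cases that remain open.

\section{Basics}\label{basics}

\subsection{Necessary conditions}

A \emph{difference} is a pair $\{g,g^{-1}\}\subseteq\Omega$, and $\ol\Omega$ is
the set of all differences. The difference of the edge $\{x,y\}$ is
$\{x^{-1}y,y^{-1}x\}$. We write $\Delta P$ for the set of differences on a walk
$P$, and call $P$ \emph{rainbow} if no difference occurs on it twice. If $\Omega$
has no involution, then the edges with a given difference form one $G$-orbit, of
size $v$.

We regard $G/G^2$ as a vector space over $\mathbb F_2$ and let
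$\pi:G\to G/G^2$ be the projection. Since $\pi(g)=\pi(g^{-1})$, the map $\pi$ is
defined on differences. For a set $S$ of differences put
$\sigma(S)=\sum_{a\in S}\pi(a)$. A rainbow walk $P$ from $x$ to $y$ satisfies
\begin{equation}\label{value}
\sigma(\Delta P)=\pi(x^{-1}y).
\end{equation}
The subgroups of index $2$ correspond to the nonzero linear forms on $G/G^2$. So,
when $\Omega$ has no involution, Condition 3 of Theorem~\ref{main} says precisely
that $\sigma(\ol\Omega)=0$.

\begin{prop}\label{nec}
Consider a $G$-regular cycle decomposition of $\Cay[G:\Omega]$ in which every
stabilizer has odd order. Then $\Omega$ has no involution and
$\sigma(\ol\Omega)=0$. A cycle $C$ of length $\ell$ whose stabilizer has order
$d$ has a cyclic stabilizer and exactly $\ell/d$ differences. The sets $\Delta C$,
with one cycle taken from each orbit, partition $\ol\Omega$.
\end{prop}

\begin{proof}
A translation that sends an edge of $C$ to an edge of $C'$ sends $C$ to $C'$. If
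$g\in\Omega$ were an involution, it would fix the edge $\{1,g\}$ and hence the
cycle through it, which is excluded. The same observation gives the partition.

The stabilizer of $C$ acts faithfully on $C$ and has odd order, so it is a cyclic
group of rotations. Two edges of $C$ have the same difference exactly when they
lie in the same orbit of this group. Thus $\Delta C=\Delta P$ for a rainbow walk
$P$ of length $\ell/d$ from some $x$ to $yx$, where $y$ has order $d$. As $d$ is
odd, \eqref{value} gives $\sigma(\Delta C)=\pi(y)=0$.
\end{proof}

This proves necessity in Theorem~\ref{main}. Corollary~\ref{multi} follows from
Theorem~\ref{main} and the next lemma, because $1-1/m\ge\delta_\ell+1/24$ for all
the pairs $(\ell,m)$ that it covers. Obstruction (a) was found in
\cite[Section 7]{BMT}.

\begin{lemma}
Let $N$ have order $n$ and index $m$, and contain all involutions of $G$. Then
$\Omega=G\setminus N$ violates Condition 3 if and only if (a) or (b) of
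Corollary~\ref{multi} holds.
\end{lemma}

\begin{proof}
Let $H$ have index $2$. Then $|\Omega\setminus H|$ equals $mn/2$ if $N\le H$,
which forces $m$ to be even, and $(m-1)n/2$ otherwise. If $n$ is odd, then $G$ has
odd order and there is no such $H$. If $8\mid n$, both numbers are multiples of
$4$. If $n\equiv4\pmod8$, the condition fails exactly when $m$ is even and some
$H$ does not contain $N$. This is (b), since $G^2$ is the intersection of all the
subgroups $H$.

Let $n\equiv2\pmod4$. A Sylow $2$-subgroup of $G$ then has a single involution.
If $4\nmid m$, it has order $2$ or $4$ and is cyclic, so $G$ has a subgroup of
index $2$. The condition then fails exactly when $m\equiv2,3\pmod4$. If $4\mid m$,
every involution is a square. Since $N$ is generated by involutions and elements
of odd order, $N\le G^2$, and the condition holds.
\end{proof}

\begin{ex}
Let $G=Q_8\times\Z_k$ with $k\ge3$ odd, and let $N$ have order $4$. Then (b)
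holds. By Proposition~\ref{nec}, $\Cay[G:G\setminus N]\cong K_{2k}[4]$ has no
$G$-regular $(2k-1)$-cycle system. By Theorem~\ref{BMT}, $K_{2k}[4]$ does have a
cyclic one.
\end{ex}

\begin{ex}\label{sharp}
Let $\ell$ be odd and let $v$ be a large multiple of $8$. Let
$\Omega\subseteq\Z_v$ consist of all odd residues and a symmetric set $E$ of even
residues other than $0$ and $v/2$. Take $E$ as large as possible subject to
$|E|<v/(2\ell-2)$ and $2\ell\mid|\Omega|$. Then
$|\Omega|\ge\delta_\ell v-2\ell$, and the three conditions of Theorem~\ref{main}
hold for a list of $\ell$'s. Every $\ell$-cycle has an edge with difference in
$E$, but $|E|<|\Omega|/\ell$. So there is no $\ell$-cycle system at all.
\end{ex}

\subsection{Tools}

Besides Theorem~\ref{threshold}, the Chernoff--Hoeffding bounds and Brouwer's
fixed point theorem, we use the following three results.

\begin{thm}[{\cite{MR}; see \cite[Theorem 2.1]{EGJ}}]\label{MR}
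Fix $r\ge2$ and let $M$ be sufficiently large. Suppose that an $r$-uniform
hypergraph has maximum degree at most $M$, and that any two vertices lie in at
most $M^{1/2}$ common edges. Then its edges can be partitioned into at most
$M+M^{1-1/(2r)}\log^5M$ matchings.
\end{thm}

\begin{lemma}[{\cite[Lemma 10.7]{Mo}}]\label{template}
For all sufficiently large $s$ there is a bipartite graph of maximum degree at
most $40$, with classes $X$ and $Y\cup Z$, where $|X|=3s$ and $|Y|=|Z|=2s$, such
that $X$ can be perfectly matched with $Y\cup Z'$ for every $s$-subset $Z'$ of
$Z$.
\end{lemma}

\begin{lemma}\label{squares}
Every element of $G^2$ is a product of $O(\log v)$ squares.
\end{lemma}

\begin{proof}
By a theorem of Gallagher \cite{Ga}, every element of the derived subgroup $G'$
is a product of at most $1+\log_4v$ commutators. Each commutator is a product of
three squares, as $g^{-1}h^{-1}gh=g^{-2}(gh^{-1})^2h^2$. Finally, every element of
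$G^2/G'$ is a square in $G/G'$.
\end{proof}

\subsection{New vertices}\label{newsec}

From now on $0<\eps\le1/10$ is fixed, $v$ is large in terms of $\eps$, and
$\Omega$ has no involution and satisfies $|\Omega|\ge(1/2+\eps)v$. Implied
constants may depend on $\eps$.

Let $B$ consist of $1$ and all elements of $G$ with at least $\eps v/100$ square
roots. Then $B=B^{-1}$ and $|B|=O(1)$. A pair of vertices $x,y$ is \emph{generic}
if $x^{-1}y\notin B$; in particular $x\ne y$. A difference is \emph{generic} if it
is disjoint from $B$.

\begin{lemma}\label{neighbour}
Let $1\le i\le j\le4$ and $|\Omega|\ge(1-1/j+\eps)v$. Let $x_1,\ldots,x_i$ be
pairwise generic. Let $U$ be a set of differences and $Z$ a set of vertices, each
of size at most $\eps v/100$. Then $x_1,\ldots,x_i$ have a common neighbour
$z\notin Z$ such that the $i$ edges joining them to $z$ have distinct differences,
none in $U$.
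\end{lemma}

\begin{proof}
There are at least $\eps v$ common neighbours. At most $9\eps v/100$ of them are
excluded by $U$ and $Z$. For distinct $x,y$, the edges $\{x,z\}$ and $\{y,z\}$
have the same difference only if $(x^{-1}z)^2=x^{-1}y$. This excludes at most
$6\eps v/100$ more.
\end{proof}

We shall draw many small figures in $\Cay[G:\Omega]$, each with $O(\log^2v)$
vertices. A \emph{new} common neighbour is one given by Lemma~\ref{neighbour},
where $U$ contains the non-generic differences and every difference given or
chosen so far, and $Z$ contains $xB$ for every vertex $x$ of the current figure.
The differences of the edges added in this way are also called \emph{new}. Thus a
new vertex is generic to all earlier vertices of its figure, and new differences
are generic and distinct. Such choices are possible as long as at most
$\eps v/200$ differences have been given or chosen.

Given $x$, $y$ and $k\ge3$ with $k=O(\log v)$, we can draw a \emph{new path} of
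length $k$ from $x$ to $y$; it is a cycle if $x=y$. Starting from $x$, choose
$k-2$ successive new neighbours, and then a new common neighbour of the last one
and $y$. If $x,y$ is a generic pair, this also works for $k=2$.

\section{An absorbing construction}\label{absorb}

Throughout this section $h\in\{3,4,5\}$ is fixed, and $|\Omega|/v-\eps$ is at
least $3/4$, $2/3$ or $1/2$, respectively. So Lemma~\ref{neighbour} applies to up
to $7-h$ vertices. The construction will later be placed in triangles if $h=3$,
in $4$-cycles if $h=4$, and in cycles of length at least $5$ if $h=5$.

\begin{defini}
A \emph{slot} is a set of at most $40$ rainbow paths of the same length, called
its \emph{fillings}, from $x$ to $y$, where $x,y$ is a generic pair. The length
is $2$ if $h\le4$, and $2$ or $3$ if $h=5$. If $h=3$, then $x$ and $y$ must be
joined by an edge, the \emph{chord}, whose difference is new and is used nowhere
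else. The \emph{value} of the slot is $\pi(x^{-1}y)$.

A \emph{gadget} $\cG$ is a finite collection of slots. It \emph{takes} a set $S$
of differences if one filling can be selected from each slot so that the selected
fillings use each element of $S$ once, and use nothing else. We write
$\lambda(\cG)$ for the sum of the lengths of its slots, and $\pi(\cG)$ for the sum
of their values.
\end{defini}

If $\cG$ takes $S$, then $|S|=\lambda(\cG)$ and, by \eqref{value},
$\sigma(S)=\pi(\cG)$. The \emph{cost} of a construction is the number of its slots
plus the number of new differences chosen.

\subsection{Switchers}

Let $S$ and $S'$ be sets of differences, not necessarily disjoint. A
\emph{switcher} for $(S,S')$ is a gadget which takes both $A\cup S$ and $A\cup S'$
for some set $A$ of new differences. We combine switchers as follows. Suppose that
we have switchers for $(S_1,S_1'),\ldots,(S_r,S_r')$, built one after another. If
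the $S_i$ partition $A\cup S$ and the $S_i'$ partition $A\cup S'$, with $A$ new,
then the union of these switchers is a switcher for $(S,S')$.

\begin{lemma}\label{short switch}
Let $P$ and $P'$ be paths of length $k\in\{2,3\}$ with the same ends. Suppose that
their $2k$ vertices are pairwise generic and their $2k$ differences are distinct.
Then $(\Delta P,\Delta P')$ has a switcher of cost $O(1)$.
\end{lemma}

\begin{proof}
If $h=5$, or if $h=4$ and $k=2$, use the slot $\{P,P'\}$.

Let $h=3$ and $k=2$, with $P=xzy$ and $P'=xz'y$. Choose a new common neighbour $w$
of $x,z,z'$, and then a new common neighbour $w'$ of $w,y,z,z'$. Use the slots
\[
\{xzw,\ xz'w\},\qquad\{wz'w',\ wzw'\},\qquad\{w'zy,\ w'z'y\},
\]
with chords $xw$, $ww'$ and $w'y$. The first fillings cover $P$ and the four edges
$zw,z'w,zw',z'w'$. The second fillings cover $P'$ and the same four edges.

Finally let $h\le4$ and $k=3$, with $P=x_0x_1x_2x_3$ and $P'=x_0y_1y_2x_3$. Choose
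a new common neighbour $z$ of $x_1,y_1,x_3$, and apply the case $k=2$ to the pairs
\[
(x_1x_2x_3,\ x_1zx_3),\qquad(x_0x_1z,\ x_0y_1z),\qquad(y_1zx_3,\ y_1y_2x_3).
\]
The first members cover $P$ and the three edges at $z$. The second members cover
$P'$ and the same three edges.
\end{proof}

\begin{lemma}\label{long switch}
Let $P$ and $P'$ be rainbow walks with the same ends and the same length $k$,
where $4\le k=O(\log v)$. Suppose that their differences are generic, and that
the first four vertices of each walk are pairwise generic. Then
$(\Delta P,\Delta P')$ has a switcher of cost $O(k)$.
\end{lemma}

\begin{proof}
In the figure $P\cup P'$ draw a new path $Q=q_0q_1\cdots q_k$ with the same ends.
It suffices to find switchers for $(\Delta P,\Delta Q)$ and
$(\Delta Q,\Delta P')$, and by symmetry we treat only the first.

Write $P=x_0x_1\cdots x_k$, and put $z_0=x_1$ and $z_{k-2}=q_{k-1}$. For
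$1\le j\le k-3$ let $z_j$ be a new common neighbour of $q_j$ and $x_{j+2}$.
Consider the pairs
\[
(q_jz_jx_{j+2}x_{j+3},\ \ q_jq_{j+1}z_{j+1}x_{j+3}),\qquad0\le j\le k-3.
\]
The first members cover $P$ and the paths $q_jz_jx_{j+2}$ with $1\le j\le k-3$.
The second members cover $Q$ and the same paths. The vertices of a pair that are
not new are $x_0,x_1,x_2,x_3$ if $j=0$, and $x_{j+2},x_{j+3}$ otherwise. In both
cases they are pairwise generic, so Lemma~\ref{short switch} applies to every
pair.
\end{proof}

The next lemma is where the parity condition enters. Its proof uses the fact that
a path and its reverse have the same differences.

\begin{lemma}\label{switch}
Let $S$ and $S'$ be sets of $n$ generic differences, where $5\le n=O(\log v)$, and
suppose that $\sigma(S)=\sigma(S')$. Then $(S,S')$ has a switcher of cost
$O(n\log v)$.
\end{lemma}

\begin{proof}
Take rainbow walks of length $n$ starting at $1$, with difference sets $S$ and
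$S'$, and let $y$ and $y'$ be their last vertices. By \eqref{value} and
Lemma~\ref{squares}, we have $y'=yx_1^2\cdots x_w^2$ with $1\le w=O(\log v)$. Put
$y_i=yx_1^2\cdots x_i^2$ for $0\le i\le w$.

Choose a new neighbour $b$ of $1$ and a new neighbour $a$ of $b$, and put the
vertices $a,b$ in front of both walks. We obtain walks of length $n+2$ from $a$ to
$y_0$ and from $a$ to $y_w$. Call their difference sets $T_0$ and $T_{w+1}$.

For $1\le i\le w$ put $c_i=y_{i-1}x_i$. Draw a new path of length $n-1$ from $a$
to $c_i$, followed by a new path of length $3$ from $c_i$ to $y_i=c_ix_i$. Let
$T_i$ be the set of these $n+2$ differences. The last three steps multiply on the
right by elements $g_1,g_2,g_3$ with $g_1g_2g_3=x_i$. If we replace them by
$g_3^{-1},g_2^{-1},g_1^{-1}$, the walk ends at $c_ix_i^{-1}=y_{i-1}$. So $T_i$ is
the difference set both of a walk from $a$ to $y_i$ and of a walk from $a$ to
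$y_{i-1}$.

All these walks begin with four pairwise generic vertices. Apply
Lemma~\ref{long switch} to the two walks ending at $y_i$, for each $0\le i\le w$.
This gives switchers for all the pairs $(T_i,T_{i+1})$, and their union is a
switcher for $(S,S')$.
\end{proof}

\subsection{The absorber}

\begin{lemma}\label{gate}
Let $S_1,\ldots,S_r$, where $1\le r\le40$, be sets of $n$ generic differences with
$1\le n=O(\log v)$ and $\sigma(S_1)=\cdots=\sigma(S_r)$. Then at cost $O(n\log v)$
we can find a gadget and a set $A$ of new differences such that the gadget takes
$A\cup S_j$ for every $j$.
\end{lemma}

\begin{proof}
By adding the same new differences to all the $S_j$, and including them in $A$ at
the end, we may assume that $n$ is even and at least $6$. Draw a new path of length
$n/2$ from $1$ to a vertex $y$ with $\pi(y)=\sigma(S_1)$. For each of its edges
choose $r$ new common neighbours of the two ends. This gives a slot with $r$
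fillings of length $2$; the edge itself serves as the chord if $h=3$.

Let $T_j$ be the set of differences on the $j$th fillings of these $n/2$ slots.
Then $|T_j|=n$ and $\sigma(T_j)=\pi(y)$. Add a switcher for each $(S_j,T_j)$,
given by Lemma~\ref{switch}, and let $A_j$ be its set of new differences. Put
$A=\bigcup_j(A_j\cup T_j)$. To take $A\cup S_j$, let the $n/2$ slots take $T_j$,
let the $j$th switcher take $A_j\cup S_j$, and let the $i$th switcher take
$A_i\cup T_i$ for each $i\ne j$.
\end{proof}

We call such a gadget a \emph{gate} with \emph{options} $S_1,\ldots,S_r$.

\begin{prop}\label{absorber}
Let $s$ be sufficiently large with $s\le v/\log^3v$, and let $R$ be a set of
generic differences with $s\le|R|\le2s$. At cost $O(s\log^2v)$ we can find a gadget
$\cG$ and a set $A$ of new differences such that $\lambda(\cG)=|A|+s$, and $\cG$
takes $A\cup R'$ for every $s$-subset $R'$ of $R$ with
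$\sigma(A\cup R')=\pi(\cG)$.
\end{prop}

\begin{proof}
Take the graph of Lemma~\ref{template}. Identify $X$ with $\Z_{3s}$, identify $Y$
with a set of new differences, and identify $R$ with a subset of $Z$. Delete the
rest of $Z$. Fix a basis $e_1,\ldots,e_b$ of $G/G^2$, so that $0\le b\le\log_2v$,
and let $\pi_i(a)$ be the $i$th coordinate of $\pi(a)$.

For $x\in X$, $1\le i\le b$ and $\beta\in\mathbb F_2$, choose sets $P^\beta_{x,i}$
and $Q^\beta_{x,i}$, each consisting of three new differences, with
\[
\sigma(P^\beta_{x,i})=\sigma(Q^\beta_{x,i})=\beta e_i.
\]
They can be taken from new paths of length $3$. The gadget $\cG$ is the union of
the following gates.
\begin{itemize}
\item For each $x\in X$, a gate with one option
$\{a\}\cup\bigcup_iP_{x,i}^{\pi_i(a)}$ for each neighbour $a\in Y\cup R$ of $x$.
\item For each $x$ and $i$, a gate with the four options
$P_{x,i}^{1+\beta}\cup Q_{x-1,i}^{1+\alpha}\cup Q_{x,i}^{\alpha+\beta}$, where
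$\alpha,\beta\in\mathbb F_2$.
\end{itemize}
Every option has $\sigma=0$, so Lemma~\ref{gate} applies. The total cost is
$O(s\log^2v)=o(v)$, so new choices are available throughout.

Let $A_0$ be the union of the sets that Lemma~\ref{gate} supplies for these gates.
Let $A$ be the union of $A_0$, $Y$ and all the sets $P^\beta_{x,i}$ and
$Q^\beta_{x,i}$. Then
\[
\lambda(\cG)=|A_0|+3s(1+3b)+27sb=|A|+s.
\]
Also $\pi(\cG)=\sigma(A_0)$ and $\sigma(A)=\sigma(A_0)+\sigma(Y)$. So the
hypothesis on $R'$ says that $\sigma(Y\cup R')=0$.

Take a perfect matching $x\mapsto a_x$ from $X$ to $Y\cup R'$, and put
$\beta_{x,i}=\pi_i(a_x)$. For each $i$ we have $\sum_x\beta_{x,i}=0$. Hence there
are $\alpha_{x,i}\in\mathbb F_2$ with $\alpha_{x,i}=\alpha_{x-1,i}+\beta_{x,i}$ for
all $x\in\Z_{3s}$. At the gate $x$ use the option belonging to $a_x$. At the gate
$(x,i)$ use the option with $\alpha=\alpha_{x-1,i}$ and $\beta=\beta_{x,i}$. Each
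element of $Y\cup R'$, and each of the sets $P^\beta_{x,i}$ and $Q^\beta_{x,i}$, is
then used exactly once.
\end{proof}

\section{Short cycles, long cycles and the reservoir}\label{fill}

Fix an integer $K$ that is large in terms of $\eps$. A cycle is \emph{short} if its
length is less than $4K$, and \emph{long} otherwise. Long cycles will be cut into
paths with lengths in $[K,2K)$. We need ways of choosing a short cycle, or one of
these paths, at random so that all differences are almost equally likely. In the
next two lemmas $\Omega'$ is a connection set without involutions, and
$d=|\Omega'|$.

\subsection{Short cycles}

\begin{lemma}\label{short}
Let $3\le k<4K$ and $d\ge(\delta_k+\eps/2)v$. There are nonnegative weights on the
rainbow $k$-cycles of $\Cay[G:\Omega']$ such that
\begin{enumerate}
\item the total weight lies between $1-O(v^{-1/3})$ and $1$;
\item the cycles using a given difference have total weight at most $2k/d$;
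\item the cycles using two given differences have total weight $O(v^{-4/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a uniformly random subset of $G$ of size $n=\lfloor v^{1/3}\rfloor$.
With probability at least $1-1/v$, the graph induced on $U$ has minimum degree at
least $(\delta_k+\eps/4)n$. Suppose that it does. Delete suitable edges of a
Hamilton path to make all degrees even. The remaining graph has minimum degree
greater than $n/2$, so it has cycles of all lengths from $3$ to $n$ \cite{Bo}.
Delete one of length at most $k+2$ to make the number of edges divisible by $k$.
Theorem~\ref{threshold} now gives a set $\cD(U)$ of edge-disjoint $k$-cycles that
covers all but at most $2n$ of the edges inside $U$. If the degree condition
fails, put $\cD(U)=\emptyset$.

Let $q$ be the probability that a given edge lies inside $U$. The expected number
of edges inside $U$ is $E=qvd/2=\Theta(n^2)$. Give each $k$-cycle $C$ the weight
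$k\Pr[C\in\cD(U)]/E$. The total weight lies between $1-O(1/n)$ and $1$. The cycles
through a given edge have weight at most $kq/E$. Each difference belongs to $v$
edges, and this gives property 2.

Let $a$ and $a'$ be differences, possibly equal. The expected number of pairs of
distinct edges inside $U$ with differences $a$ and $a'$ is at most
\[
v^2(n/v)^4+4v(n/v)^3=O(n^4/v^2).
\]
Each pair lies in at most one cycle of $\cD(U)$. So the cycles that contain such a
pair have weight $O(n^2/v^2)=O(v^{-4/3})$, which gives property 3. Summing over
$a=a'$ shows that the cycles that are not rainbow have weight $O(v^{-1/3})$. We
discard them.
\end{proof}

\subsection{Long cycles}

\begin{lemma}\label{long}
Let $K\le k<2K$ and $d\ge(1+\eps)v/2$. Let $F\subseteq G$ with $|F|\le v/K$, and
let $x,y\in F$ be distinct. There is a random walk $x=z_0,z_1,\ldots,z_k=y$ in
$\Cay[G:\Omega']$, with $z_1,\ldots,z_{k-1}\notin F$, such that
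\begin{enumerate}
\item each difference is used $2k/d$ times on average;
\item each vertex occurs among $z_1,\ldots,z_{k-1}$ at most $7k/(4d)$ times on
average;
\item each individual walk has probability $O(v^{1-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the compact convex set of functions $\nu:\Omega'\to[3/4,5/4]$ that have
mean $1$ and satisfy $\nu(g)=\nu(g^{-1})$. Each such $\nu$ defines a random walk.
For $1\le i\le k-2$, put $z_i=z_{i-1}g$, where $g$ is chosen with probability
proportional to $\nu(g)$ among the elements of $\Omega'$ with $z_{i-1}g\notin F$.
Then choose $z_{k-1}$ uniformly among the common neighbours of $z_{k-2}$ and $y$
outside $F$. There are at least $\eps v-v/K\ge\eps v/2$ of these.

For $i\le k-2$ the normalizing sum lies between $d(1-4/K)$ and $d$. So, given the
past, $z_i$ takes each value with probability at most $3/(2d)$. For $z_{k-1}$ the
corresponding bound is $2/(\eps v)$. Since $K$ is large, properties 2 and 3 hold
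for every $\nu$.

In the rest of this proof the implied constants are absolute. For
$2\le i\le k-2$ and $g\in\Omega'$ we have $\Pr[z_{i-1}g\in F]\le3/K$. Hence the
$i$th step equals $g$ with probability $(\nu(g)+O(1/K))/d$. Each of the other three
steps equals $g$ with probability at most $2/(\eps v)$. Let $\mu_\nu(g)$ be
$d/(2k)$ times the expected number of steps equal to $g$ or $g^{-1}$. Then
$\mu_\nu$ has mean $1$, depends continuously on $\nu$, and satisfies
\[
\mu_\nu(g)=\nu(g)+O\big(1/(\eps K)\big).
\]
So for large $K$ the map $\nu\mapsto\nu+1-\mu_\nu$ sends our convex set into
itself. By Brouwer's theorem it has a fixed point. There $\mu_\nu=1$, which is
property 1.
\end{proof}

We record a consequence of property 3. Prescribe the differences of two edges of
the walk, or two of its interior vertices, or one difference and one interior
vertex. In general this leaves $O(v^{k-3})$ sequences $z_1,\ldots,z_{k-1}$, so that
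\begin{equation}\label{two}
\text{both prescriptions are met with probability }O(v^{-2}).
\end{equation}
The only exceptions are the first edge together with $z_1$, and the last edge
together with $z_{k-1}$. There the probability is $O(1/v)$, and it is zero unless
the prescribed vertex is joined to $x$, respectively to $y$, by the prescribed
difference. Summing \eqref{two} over repeated differences and repeated vertices,
we see that the walk is a rainbow path with probability $1-O(1/v)$.

\subsection{The reservoir}

Put
\[
\gamma=\frac1{50K},\qquad p=v^{-\gamma/(10K)},\qquad
u=\lfloor v^{1-\gamma/2}\rfloor.
\]

\begin{lemma}\label{reservoir}
There are a set $R$ of generic differences and a set $W\subseteq G$, with
$pv/5\le|R|\le pv$ and $|W|\le2pv$, such that the following hold for every
$a\in\ol\Omega$ and every set $U$ of at most $4u$ differences and vertices.
\begin{enumerate}
\item If $3\le k<4K$ and $|\Omega|\ge(\delta_k+\eps)v$, there is a rainbow
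$k$-cycle that uses $a$ and has its other differences in $R\setminus U$.
\item If $K\le k<2K$ and $x\ne y$, there is a rainbow path of length $k$ from $x$
to $y$ that uses $a$, has its other differences in $R\setminus U$, and has its
interior vertices in $W\setminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a=\{g,g^{-1}\}$ and $k$, and in the second case also $x$ and $y$. We first
find $\lfloor\eps v/(1000K)\rfloor$ candidate cycles or paths, one after another.
Each uses $a$, and all their other differences are generic and distinct. In the
second case their interior vertices are distinct as well.

For a cycle with $k\ge4$, close the edge $\{1,g\}$ by a new path of length $k-1$.
If $k=3$, then $1$ and $g$ have at least $(1/2+2\eps)v$ common neighbours. At most
$v/2$ of them are square roots of $g$, since inversion maps the square roots of $g$
onto those of $g^{-1}\ne g$. Fewer than $\eps v$ of them involve $a$, a non-generic
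difference or an earlier difference. Any other common neighbour gives a candidate.

For a path, choose a new neighbour $z$ of $x$ such that neither $z$ nor $zg$ is
$x$, $y$ or a vertex of an earlier candidate. Continue to $zg$, and then to $y$ by
a new path that avoids the earlier candidates. The bounds of
Lemma~\ref{neighbour} allow all these choices.

Now put each generic difference into $R$, and each vertex into $W$, independently
with probability $p$. A candidate \emph{survives} if its differences other than $a$
lie in $R$ and, for a path, its interior vertices lie in $W$. The candidates
survive independently, each with probability at least $p^{4K}=v^{-2\gamma/5}$. By
Chernoff's bound, with high probability $R$ and $W$ have the stated sizes and more
than $4u$ candidates survive for each of the $O(v^3)$ choices of $a,k,x,y$. Each
element of $U$ rules out at most one of them.
\end{proof}

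\section{The proof of Theorem~\ref{main}}\label{proof}

Assume that the three conditions hold, so that $\sigma(\ol\Omega)=0$. We must find
rainbow cycles $C_1,\ldots,C_t$ of lengths $\ell_1,\ldots,\ell_t$ whose difference
sets partition $\ol\Omega$.

\medskip\noindent\textbf{Step 1: the absorber.}
Divide the list into four classes: triangles, $4$-cycles, the other short cycles,
and long cycles. As $|\ol\Omega|\ge v/4$, some class has total length at least
$v/16$. Call it the \emph{host class}, and put $h=3,4,5,5$ in the four cases
respectively. The density assumed in Section~\ref{absorb} follows from the
hypothesis of the theorem.

Take $R$ and $W$ from Lemma~\ref{reservoir}, and put $s=|R|-u$. Since
$u=o(|R|)$, Proposition~\ref{absorber} applies and gives $\cG$ and $A$. Its cost,
and hence the number of slots, is $o(v)$.

\medskip\noindent\textbf{Step 2: placing the slots.}
Suppose first that the host class is short. It has at least $v/(64K)$ members, so
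we can assign a different member to each slot. Close the slot to a cycle of that
length, using its chord if $h=3$ and a new path otherwise. In the latter case the
path has length at least $2$ and avoids the interior vertices of all the fillings.
Let $A^+$ be the set of differences used for closing. Then $|A^+|=o(v)$, and $A^+$
is disjoint from $A\cup R$.

If the host class is long, put $A^+=\emptyset$. Distribute the slots among the long
cycles, giving at most $\ell_i/(4K)$ of them to $C_i$. There is room for at least
$v/(128K)$ slots.

In either case, we plan each long cycle $C_i$ as a cyclic sequence of segments.
These are the slots assigned to it, if any, and \emph{open gaps} with lengths in
$[K,2K)$. The open gaps must have a total length $f\ge\ell_i/2$, and we use
$\lfloor f/K\rfloor$ of them. This is at least $2$ and at least the number of
slots in $C_i$, so we can arrange that no two slots are consecutive.

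Translate the slots of $C_i$, one at a time, so that they are disjoint from one
another and from $W$. This is possible because a slot has at most $42$ vertices,
counting all its fillings, and only $o(v)$ vertices have to be avoided. Then choose
the remaining ends of the open gaps to be distinct vertices outside $W$ and outside
these slots. Let $F_i$ consist of $W$ and all the vertices now placed in $C_i$.
Since $\ell_i\le v/2$, we have $|F_i|\le v/K$.

Each short cycle that has no slot is a single \emph{closed gap}. Let $\Omega'$ be
the connection set whose differences are those outside $A\cup A^+\cup R$, and put
$d=|\Omega'|=|\Omega|-o(v)$. Because $\lambda(\cG)=|A|+s$, the total length of all
the gaps is
\begin{equation}\label{length}
|\ol\Omega|-|A|-s-|A^+|=d/2+u.
\end{equation}

\medskip\noindent\textbf{Step 3: filling most of the gaps.}
A \emph{filling} of a closed gap of length $k$ is a rainbow $k$-cycle of
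$\Cay[G:\Omega']$. A filling of an open gap of $C_i$ is a rainbow path of
$\Cay[G:\Omega']$ with the prescribed length and ends, whose interior avoids $F_i$.
Weight the fillings of closed gaps by Lemma~\ref{short}, and those of open gaps by
their probabilities in Lemma~\ref{long}. Then multiply all weights by
$\theta=d/(d+2u)$.

Form a hypergraph whose points are the gaps, the differences of $\Omega'$, and the
pairs $(i,w)$ with $C_i$ long and $w\in G$. Each filling gives an edge. It consists
of the gap, the differences used and, for an open gap of $C_i$, the pairs $(i,w)$
with $w$ an interior vertex. The \emph{load} of a set of points is the total weight
of the edges containing it.

Every point has load at most $1$. This is clear for a gap. A difference has load at
most $\theta(2/d)(d/2+u)=1$, by \eqref{length}. A pair $(i,w)$ has load at most
$7\ell_i/(4d)\le7|\Omega|/(8d)<1$.

Any two points have load $O(v^{-1/3})$. If one of them is a gap, the load is
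$O(1/v)$. Otherwise each of the $O(v)$ gaps contributes $O(v^{-4/3})$, by
Lemma~\ref{short} and \eqref{two}, apart from the exceptions to \eqref{two}. For a
given difference and a given pair $(i,w)$ there are at most four exceptional gaps,
and each contributes $O(1/v)$.

Call the number of differences in an edge its \emph{length}. The fillings of each
gap have total weight $\theta(1-O(v^{-1/3}))$. So by \eqref{length}, the sum of
weight times length over all edges is $(1-O(v^{-1/3}))d/2$.

Put $M=v^{1/4}$, and keep each edge independently with probability $M$ times its
weight, which is less than $1$. There are $O(v^2)$ points. By Chernoff's bound,
with high probability the edges that are kept have maximum degree at most
$M+M^{2/3}$, any two points lie in at most $M^{1/2}$ of them, and their total
length is at least $(1-O(1/M))Md/2$. Pad each of them to size $r=4K+1$ with points
of its own. By Theorem~\ref{MR} they split into at most
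\[
M\big(1+O(v^{-1/(8r)}\log^5v)\big)
\]
matchings. Since $1/(8r)>\gamma$, one of these matchings covers all but at most
$v^{1-\gamma}$ of the differences of $\Omega'$. Fill gaps according to this
matching, and let $L$ be the set of differences of $\Omega'$ that remain unused.

\medskip\noindent\textbf{Step 4: completion.}
By \eqref{length}, the unfilled gaps have total length $u+|L|\le2u$. There are at
least $u/(4K)>|L|$ of them. Fill them one at a time by Lemma~\ref{reservoir}. Take
$a$ to be an unused element of $L$ as long as there is one, and an unused element
of $R$ afterwards. Take $U$ to consist of the differences of $R$ and the vertices
of $W$ already used in this step, so that $|U|\le4u$. The earlier steps placed no
vertex of a long cycle in $W$, so no vertex is repeated within a cycle.

All the gaps are now filled, and we have used all of $L$ and exactly $u$
differences of $R$. The unused differences form the set $A\cup R'$, where
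$R'\subseteq R$ and $|R'|=s$. Let $T$ be the set of used differences. Applying
\eqref{value} around each cycle, we find that $\sigma(T)+\pi(\cG)=0$. On the other
hand, $\sigma(T)+\sigma(A\cup R')=\sigma(\ol\Omega)=0$. Hence
$\sigma(A\cup R')=\pi(\cG)$, and $\cG$ takes $A\cup R'$ by
Proposition~\ref{absorber}. Filling the slots accordingly completes the difference
family. \qed

\section{Cycles of odd length}\label{oddsec}

\begin{proof}[Proof of Theorem~\ref{odd}]
The stabilizer of an $\ell$-cycle acts freely on its vertices, so its order $d$
divides $\ell$ and is odd. Proposition~\ref{nec} gives Conditions 1 and 3. It also
shows that $d$ divides $e=\gcd(\ell,\exp G)$, and that $|\Omega|/2$ is the sum of
the numbers $\ell/d$ over all orbits. This proves (i). If $\ell$ is a power of
$p$, then $p$ divides $\ell/d$ unless $d=\ell$. In that case the orbit has a single
difference, whose elements have order $\ell$. There must be at least $r$ such
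orbits, and this proves (ii).

For sufficiency we first construct some short orbits. Let $y\in G$ have order
$d>1$, where $d\mid\ell$ and $k=\ell/d\ge3$, and suppose that $o(v)$ differences
have been used so far. We claim that there is a rainbow path
$1=z_0,z_1,\ldots,z_k=y$ on unused differences, with $z_0,\ldots,z_{k-1}$ in
distinct right cosets of $\langle y\rangle$. Indeed, choose $z_1,\ldots,z_{k-2}$ in
turn by Lemma~\ref{neighbour}, avoiding $yB$ and the cosets already visited. These
cosets contain at most $\ell=o(v)$ vertices. Then choose $z_{k-1}$ in the same way,
as a common neighbour of $z_{k-2}$ and $y$. The translates of this path by
$\langle y\rangle$ form an $\ell$-cycle. Its $G$-orbit partitions the edges that
have one of these $k$ differences, and $\sigma$ takes the value $\pi(y)=0$ on this
set of differences.

Write $e=q_1\cdots q_j$ as a product of powers of distinct primes. Each $q_i$ is
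the order of an element of $G$. By (i), there are integers $0\le a_i<q_i$ with
\[
|\Omega|/2\equiv\sum_{i=1}^ja_i\,\ell/q_i\pmod\ell.
\]
If no $q_i$ equals $\ell$, construct $a_i$ orbits with $d=q_i$ for each $i$.
Otherwise $\ell=e$ is a power of a prime $p$. In this case use (ii) to choose $r$
differences of order $\ell$; the edges with such a difference form one orbit of
$\ell$-cycles. Then construct fewer than $\ell/p$ orbits with $d=\ell/p$ and
$k=p$, so that the number of remaining differences is a multiple of $\ell$. (None
are needed if $\ell=p$.)

Since $\ell\le v/\log v$ and $\ell$ has $o(\log v)$ distinct prime factors, only
$o(v)$ differences are used in all. The remaining differences have $\sigma=0$, and
their number is divisible by $\ell$. Theorem~\ref{main}, applied with $\eps/2$,
covers them by full orbits.
\end{proof}

\section{Concluding remarks}\label{conclusion}

Theorem~\ref{threshold} is used only in Lemma~\ref{short}, and our proofs remain
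valid if the $\delta_\ell$ are replaced by any larger constants. The sharp odd
values come from the recent preprints \cite{DP,GH,HHW}. With journal results
alone, Theorems~\ref{main} and~\ref{odd} hold with $0.828$ in place of $\delta_3$
\cite{DP21}, and with $\frac12+\frac1{2\ell-4}$ in place of $\delta_\ell$ for odd
$\ell\ge5$ \cite{BDHMM}.

We do not know the best density for even $\ell$. It is at least $3/(\ell+1)$. To
see this, let $v=(\ell+1)k$ with $k$ large and odd. Let $\Omega\subseteq\Z_v$
consist of the nonzero residues congruent to $0$ or $\pm1$ modulo $\ell+1$, with
fewer than $\ell$ differences of the first kind removed so that
$2\ell\mid|\Omega|$. A rainbow $\ell$-cycle uses an even number of the $k$
differences congruent to $\pm1$, so there is no difference family. For $\ell=4$
the true value therefore lies between $3/5$ and $2/3$.

Our results are asymptotic, and we have not estimated $v_0$. The three pairs
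excluded from Corollary~\ref{multi} lie at or below the density that we need, and
we leave them open for general groups. We also leave open the classification with
arbitrary stabilizers when $\ell$ is even or larger than $v/\log v$.

\end{document}
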